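\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\OO}{\mathcal O}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\hs}[1]{|#1|_\infty}
\newcommand{\cyc}{{\operatorname{cyc}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
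\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[]{Counting elliptic curves with non-maximal Galois action on their torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a number field of degree $d\geq 3$ with $s$ archimedean places. Consider the elliptic curves $Y^2=X^3+aX+b$ whose coefficients are integers of $k$ of size at most $x$. We show that the proportion with non-maximal adelic Galois image is asymptotic to an explicit constant times $(\log x)^s/x^d$. Zywina's upper bound was $O((\log x)/\sqrt x)$. The result covers every number field over which the adelic representation can be surjective. For quadratic fields we obtain the upper bound $O(x^{-3/2+\epsilon})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a number field $k$, with absolute Galois group $G_k$. The torsion points of an elliptic curve $E/k$ give rise to representations
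\[
\rho_{E,m}\colon G_k\to\GL_2(\ZZ/m\ZZ)\qquad\text{and}\qquad \rho_E\colon G_k\to\GL_2(\Zhat).
\]
The determinant of $\rho_E$ is the cyclotomic character $\chi_k$, so the image of $\rho_E$ lies in
\[
H_k:=\{A\in\GL_2(\Zhat):\det A\in\chi_k(G_k)\}.
\]
Serre \cite{Ser72} proved that the image is open when $E$ has no complex multiplication. Zywina \cite{Zyw} proved that, if $k\neq\QQ$, it equals $H_k$ for almost all $E$. Our aim is to count the exceptions.

\subsection{Statement of results}
For $(a,b)\in\OO_k^2$ with $\Delta_{a,b}:=-16(4a^3+27b^2)\neq0$, write $E(a,b)$ for the curve $Y^2=X^3+aX+b$. Following \cite{Zyw}, we choose a norm $\|\cdot\|$ on $\RR\otimes\OO_k^2$ and count in the set
\[
B_k(x)=\{(a,b)\in\OO_k^2:\Delta_{a,b}\neq0,\ \|(a,b)\|\leq x\}.
\]
It has $\asymp x^{2d}$ elements, where $d=[k:\QQ]$. The main theorem of \cite{Zyw} states that, for $k\neq\QQ$,
\begin{equation}\label{E:old}
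|\{(a,b)\in B_k(x):\rho_{E(a,b)}(G_k)\neq H_k\}|\ll x^{2d-1/2}\log x.
\end{equation}
The same saving was obtained for general rational families of elliptic curves in \cite{ZywHIT}, and density one results for abelian varieties were proved in \cite{LSTX}. We know of no improvement to \eqref{E:old} in the literature.

Let $s$ be the number of archimedean places of $k$, let $r_2$ be the number of complex places, and let $d_k$ be the discriminant. Define the positive constants
\[
\kappa:=\lim_{x\to\infty}\frac{|\{b\in\OO_k:\|(0,b)\|\leq x\}|}{x^d}\qquad\text{and}\qquad c_k:=\frac{(2\pi)^{r_2}}{|d_k|^{1/2}}\,\kappa .
\]
A surjective $\rho_E$ can exist only if $k\neq\QQ$ and $k\cap\QQ^\cyc=\QQ$. For all such fields, we replace \eqref{E:old} by an asymptotic formula.

\begin{thm}\label{T:surjective}
If $k\neq\QQ$ and $k\cap\QQ^\cyc=\QQ$, then
\[
|\{(a,b)\in B_k(x):\rho_{E(a,b)}\text{ is not surjective}\}|=c_k\,x^d(\log x)^s+O\big(x^d(\log x)^{s-1}\big).
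\]
\end{thm}

There are two visible reasons for the image to be small. The curve has a rational point of order $2$ if $X^3+aX+b$ is reducible, and it has complex multiplication if $a=0$. Let
\[
B_k^*(x):=\{(a,b)\in B_k(x): a\neq0\text{ and }X^3+aX+b\text{ is irreducible over }k\}.
\]
Our main theorem shows that all other reasons are rarer by a power of $x$. It contains Theorem~\ref{T:surjective}, because every quadratic field lies in $\QQ^\cyc$.

\begin{thm}\label{T:main}
Let $k$ be a number field of degree $d\geq3$. There is a $\delta>0$ such that
\begin{equation}\label{E:main1}
|\{(a,b)\in B^*_k(x):\rho_{E(a,b)}(G_k)\neq H_k\}|\ll x^{d-\delta}.
\end{equation}
Moreover,
\begin{equation}\label{E:main2}
|\{(a,b)\in B_k(x):\rho_{E(a,b)}(G_k)\neq H_k\}|=c_k\,x^d(\log x)^s+O\big(x^d(\log x)^{s-1}\big).
\end{equation}
\end{thm}

The next theorem shows that the hypothesis $d\geq3$ is necessary for \eqref{E:main1}.

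\begin{thm}\label{T:quadratic}
If $k$ is a quadratic field and $\epsilon>0$, then
\[
x^2\ll|\{(a,b)\in B^*_k(x):\rho_{E(a,b)}(G_k)\neq H_k\}|\ll_\epsilon x^{5/2+\epsilon}.
\]
The upper bound also holds with $B_k(x)$ in place of $B_k^*(x)$.
\end{thm}

\begin{remark}
For quadratic fields, the exponent $7/2$ in \eqref{E:old} thus drops to $5/2+\epsilon$. We expect \eqref{E:main2} to hold for these fields too, but we have not proved it. Our implied constants, unlike those of \cite{Zyw}, are not claimed to be effective.
\end{remark}

\subsection{The rationals}
Over $\QQ$, the index of $\rho_E(G_\QQ)$ in $\GL_2(\Zhat)$ is always even, and $E$ is called a \emph{Serre curve} when the index is $2$. Jones \cite{Jones}, extending work of Duke \cite{Duke}, showed that this is the typical case. For curves ordered by naive height, Grant \cite{Grant} found an asymptotic formula for the number with some $\rho_{E,\ell}$ non-surjective, and Radhakrishnan \cite{Rad} found one for the number of non-Serre curves. One-parameter families over $\QQ$ are treated in \cite{CGJ}. Our method gives the following counterpart for $B_\QQ(x)$.

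\begin{thm}\label{T:Q}
The number of $(a,b)\in B_\QQ(x)$ for which $E(a,b)$ is not a Serre curve is $c_\QQ\, x\log x+O(x)$.
\end{thm}

\subsection{Overview of proof}
By a criterion of Zywina, recalled in \S\ref{S:criterion}, there are two things to control: the images modulo $36$ and modulo primes, and the possibility that a square or cube root of the discriminant lies in $k^\cyc$.

The first is dealt with in \S\ref{S:images}. At a fixed level we count points on modular curves, as Grant did over $\QQ$. The modular curves of degree $2$ and $3$ need the descents of \S\ref{S:descent}. All large primes are treated at once, by showing that they force the denominator of $j(E)$ to have a small radical.

The main difficulty is the condition $\sqrt\Delta\in k^\cyc$, which is also what limits \eqref{E:old}. It leads to an equation
\[
b^2-a^3=\beta m\alpha^2\qquad(a,b,\alpha\in\OO_k,\ m\in\ZZ)
\]
with $\beta$ fixed, which we study in \S\ref{S:disc}. When $m$ is large, there are few $\alpha$. Since $m$ is rational, each $\alpha$ confines $a$ to a few thin tubes, and $(\alpha,a)$ nearly determines $b$. When $m$ is small, we factor the equation over $k(\sqrt{\beta m})$. We then need to bound the $3$-torsion in the class groups of these fields on average over $m$. This is done in Appendix~\ref{S:class}, using ideas of Ellenberg and Venkatesh \cite{EV} and of Heath-Brown and Pierce \cite{HBP}. For cubic $k$ a direct adaptation of their argument is too weak, and we strengthen it by bringing in the class group of $\QQ(\sqrt m)$.

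The main term is computed in \S\ref{S:proof}, where the theorems are proved.

\subsection*{Notation and conventions}
The letter $\sigma$ runs over the $d$ embeddings $k\to\CC$, and $z_\sigma:=\sigma(z)$. For an algebraic number $z$, let $\hs z$ be the largest absolute value of its conjugates. Absolute norms are denoted by $N$. A \emph{box} is a set
\[
\{z\in\RR\otimes k:|z_\sigma-w_\sigma|\leq R_\sigma\text{ for all }\sigma\},
\]
where $w_\sigma\in\CC$ and $R_\sigma=R_{\bar\sigma}>0$. The $R_\sigma$ are its \emph{radii} and $\prod_\sigma R_\sigma$ is its \emph{size}. We write $h_3(K)$ for the order of the $3$-torsion subgroup of the class group of $K$.

Implied constants may depend on $k$, on the norm, and on data declared to be fixed. We write $f\lesssim g$ if $f\ll_\epsilon x^\epsilon g$ for every $\epsilon>0$, and $n\sim M$ if $M\leq n<2M$. Restricting $O(1)$ quantities between $x^{-O(1)}$ and $x^{O(1)}$ to dyadic ranges costs a factor $\lesssim1$, and we do so freely.

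\section{Criterion for maximal Galois action}\label{S:criterion}

\begin{prop}[Zywina, Jones]\label{P:criterion}
Let $E/k$ be an elliptic curve with discriminant $\Delta$. Suppose that $\rho_{E,m}(G_k)\supseteq\SL_2(\ZZ/m\ZZ)$ for $m=72$ and for every prime $m\geq5$.
\begin{enumerate}
\item Assume that $\sqrt\Delta\notin k^\cyc$. If $\mu_3\subseteq k$, assume also that $\sqrt[3]\Delta\notin k^\cyc$. Then $\rho_E(G_k)=H_k$.
\item If $k=\QQ$, then $E$ is a Serre curve.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) follows from \cite[Proposition~2.1]{Zyw}. Part (ii) is \cite[Lemma~5]{Jones}, in the form given in \cite[\S2]{Zyw}.
\end{proof}

\section{Counting lemmas}

\subsection{Lattice points}
The following standard facts will often be used without comment.

\begin{lemma}\label{L:basic}\hfill
\begin{enumerate}
\item A box of size $V$ contains $\ll1+V/N\fr a$ elements of a fractional ideal $\fr a$ of $k$. If it is centred at $0$, it contains $\ll V/N\fr a$ non-zero elements.
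\item Uniformly in number fields of bounded degree, an integral ideal of norm at most $x^{O(1)}$ has $\lesssim1$ divisors, and $\lesssim1$ generators $z$ with $\hs z\leq x^{O(1)}$.
\item Given radii with $\prod R_\sigma=N\fr a$, there is a $t\in k^\times$ with $\fr a\subseteq t\OO_k$ and $|t_\sigma|\asymp R_\sigma$. When the radii are equal, we call $t$ a \emph{near generator} of $\fr a$.
\item A symmetric convex body with successive minima $\lambda_i$ contains $\asymp\prod_i\max\{1,\lambda_i^{-1}\}$ lattice points. If all $\lambda_i\ll1$, this is $\ll$ its volume divided by the covolume of the lattice.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), subdivide the box and note that a non-zero element of $\fr a$ has norm at least $N\fr a$ in absolute value. Part (ii) follows from the divisor bound, together with the fact that a unit cube in logarithmic space contains $O(1)$ units, by Northcott's theorem. Part (iii) follows from the finiteness of the class group and the unit theorem. Part (iv) is classical geometry of numbers.
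\end{proof}

\begin{lemma}\label{L:lines}
Let $\ca S\subseteq k^2$ be finite. Suppose that all the determinants $\det(z,z')$ with $z,z'\in\ca S$ lie in a fractional ideal $\fr d$ and in a box of size $V$ centred at $0$. Then $\ca S$ is covered by $\ll1+V/N\fr d$ one-dimensional $k$-subspaces.
\end{lemma}
\begin{proof}
We may assume that $\ca S$ spans $k^2$. The $\OO_k$-module $\Lambda$ that it generates then has covolume $\gg N\fr d$. At each archimedean place $v$, choose $z_v,z_v'\in\ca S$ with $|\det(z_v,z'_v)|_v$ maximal. By Cramer's rule, $\ca S$ lies in the convex body
\[
\prod_v\{tz_v+t'z'_v: t,t'\in k_v,\ |t|,|t'|\leq1\},
\]
which has volume $\ll V$. Multiplying two independent elements of $\ca S$ by a basis of $\OO_k$ shows that all the successive minima with respect to $\Lambda$ are $\ll1$. Hence $|\ca S|\ll V/N\fr d$.
\end{proof}

\begin{lemma}\label{L:forms}
Fix a non-zero complex binary form $R$ of degree $n$ whose linear factors have multiplicity at most $e\leq n/2$. For $X\geq x^{-O(1)}$, let $\ca R$ be the set of $z\in\CC^2$ with $|z|\leq x^{O(1)}$ and $|R(z)|\leq X$.
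\begin{enumerate}
\item If $z\in\ca R$ and $H\asymp\max\{|z|,X^{1/n}\}$, then $|L(z)|\ll H(X/H^n)^{1/e}$ for a linear factor $L$ of $R$.
\item The set $\ca R$ is a union of $O(\log x)$ subsets, on each of which $|\det(z,z')|\ll X^{2/n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is trivial if $|z|\leq X^{1/n}$. Otherwise it holds because all but one of the distinct linear factors are $\gg|z|$ at $z$. For (ii), fix $L$ and a dyadic value of $H$. Then $|z|\ll H$ and $|L(z)|\ll X^{2/n}/H$.
\end{proof}

\subsection{Mordell equations}
\begin{lemma}\label{L:sieve}
Let $\{r,r'\}=\{2,3\}$, let $D\in\OO_k$ be non-zero, and let $\fr a$ be a non-zero integral ideal. Take a box of size $V$, and assume that $\hs D,N\fr a,V\leq x^{O(1)}$. The number of $z\in\fr a$ in the box for which $z^r+D$ is an $r'$-th power in $k$ is $\lesssim1+(V/N\fr a)^{1/2}$.
\end{lemma}
\begin{proof}
Put $Y^d=V/N\fr a$. We may assume that $Y\geq x^\epsilon$. By Lemma~\ref{L:basic}(iii), we can write $z=tw$, with $t$ independent of $z$ and with $w\in\OO_k$ in a ball of radius $O(Y)$. Let $\fr p$ be a prime with $N\fr p\equiv1\bmod3$ at which $6D$ and $t$ are units. The latter condition excludes $O(\log x)$ primes. By Hasse's bound, $w$ lies in at most $N\fr p/r'+O(N\fr p^{1/2})$ classes modulo $\fr p$. The large sieve \cite[\S12.1]{Ser97}, applied with those $\fr p$ of norm at most $Y^{d/2}$, leaves $\ll Y^{d/2}\log x$ values of $w$.
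\end{proof}

\subsection{Reduction to $j$-invariants}
The substitution $(a,b)\mapsto(-12a,108b)$ embeds $B_k^*(x)$ in $W(O(x))$, where
\[
W(x):=\{(a,b)\in\OO_k^2:\hs a,\hs b\leq x,\ ab(b^2-a^3)\neq0\}.
\]
In the new coordinates, $-27\Delta$ becomes $b^2-a^3$ and the $j$-invariant becomes
\[
j(a,b):=1728\,a^3/(a^3-b^2).
\]
We use these coordinates in all proofs until the end of \S\ref{S:disc}. Two pairs have the same $j$ exactly when they are $(a,b)$ and $(t^2a,t^3b)$ for some $t\in k^\times$.

\begin{definition}
A set $\ca J\subseteq k$ \emph{has exponent $e$} if $|\ca J\cap j(W(x))|\lesssim x^e$.
\end{definition}

\begin{lemma}\label{L:twists}
If $\ca J$ has exponent $e\geq d/2$, then $\lesssim x^e$ elements of $B_k^*(x)$ give a curve with $j$-invariant in $\ca J$.
\end{lemma}
\begin{proof}
It suffices to count in $W(x)$. Attach to $(a,b)$ the integral ideal $\fr t$ of largest norm with $\fr t^2\mid a$ and $\fr t^3\mid b$. If $t$ is a near generator of $\fr t$, then $(a/t^2,b/t^3)\in W(O(x\,N\fr t^{-2/d}))$. So each $\fr t$ allows $\lesssim x^e/N\fr t$ values of $j$. Pairs with the same $j$ and $\fr t$ differ by $(u^2,u^3)$ for a unit $u$, so there are $\lesssim1$ of them. Now sum over $N\fr t\leq x^d$.
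\end{proof}

\begin{remark}\label{R:denominator}
Suppose that $b^2-a^3=c\alpha^r$, where $r\in\{2,3\}$ and $\alpha\in k$. Suppose also that the valuations of $c\in\OO_k$ are bounded, and are less than $r$ outside a fixed finite set of primes. Then $\alpha$ has bounded denominator. When computing exponents, we may replace $(a,b)$ by $(n^2a,n^3b)$ for a fixed integer $n$, and so assume that $\alpha\in\OO_k$.
\end{remark}

\section{Two descents}\label{S:descent}

\subsection{Discriminants in a given class modulo squares}\label{SS:squares}
Fix a non-zero $\beta\in\OO_k$. By a \emph{solution} we mean a pair $(a,b)\in W(x)$, an element $\alpha\in\OO_k$ and a squarefree integer $m$ such that
\[
b^2-a^3=\beta m\alpha^2.
\]
Taking norms gives $|m|\ll x^3$. Let $K=K_m:=k[T]/(T^2-\beta m)$, write $\sqrt{\beta m}$ for the image of $T$, and denote conjugation over $k$ by a bar. For $O(1)$ values of $m$ we have $K\cong k\times k$. Ideals and class groups are then taken factor by factor.

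The element $\xi:=b+\alpha\sqrt{\beta m}$ satisfies $\xi\bar\xi=a^3$, and the line $k\xi$ determines $b^2/a^3$ and hence $j$. Looking at valuations modulo $3$, we obtain a unique factorization into integral ideals
\[
\xi\OO_K=\fr c^2\,\bar{\fr c}\,\fr b^3,
\]
with $\fr c$ squarefree and coprime to $\bar{\fr c}$. Put $\fr f:=N_{K/k}\fr c$, so that $a\OO_k=\fr f\cdot N_{K/k}\fr b$. Let $g$ be the largest rational integer dividing the ideal $a\fr f^{-1}$. We say that the solution has \emph{type $(F,G)$} if $N\fr f\sim F$ and $g\sim G$. We may take $1\leq F\leq x^d$ and $1\leq G\leq x$.

Up to sign, the determinant of $\gamma,\gamma'\in K$ in the basis $1,\sqrt{\beta m}$ is
\[
[\gamma,\gamma']:=(\gamma\bar\gamma'-\bar\gamma\gamma')/(2\sqrt{\beta m}).
\]
If $\gamma$ and $\gamma'$ lie in a fractional ideal $\fr A$ of $K$, then $4\beta m[\gamma,\gamma']^2\in(N_{K/k}\fr A)^2$. Similarly $4\beta m\alpha^2\in\fr f^2$. As $m$ is squarefree, there is a positive integer $c_0$, depending only on $k$ and $\beta$, such that
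\begin{equation}\label{E:c0}
c_0[\gamma,\gamma']\in N_{K/k}\fr A\qquad\text{and}\qquad c_0\alpha\in\fr f.
\end{equation}

\begin{lemma}\label{L:squares}
For each $m$, the number of $j$-invariants of solutions of type $(F,G)$ is
\[
\lesssim\min\Big\{h_3(K_m)\Big(F+\frac{x^{2d/3}}{|m|^{d/2}}\Big),\ \frac{x^d}{FG^{d-1}}+\frac{x^{2d/3}}{|m|^{d/2}}\Big\}.
\]
\end{lemma}
\begin{proof}
Given $\sigma$, we use subscripts $\pm$ for its two extensions to $K$. Any cube roots $\theta_\pm$ of $\xi_\pm$ satisfy $|\theta_+^3+\theta_-^3|\leq2x$ and $|\theta_+\theta_-|=|a_\sigma|$. However these roots are chosen, Lemma~\ref{L:forms}(ii) divides the solutions into $\lesssim1$ parts such that, for every $\sigma$, two solutions in the same part satisfy
\begin{equation}\label{E:theta}
|\theta_+\theta'_--\theta_-\theta'_+|\ll x^{2/3}\qquad\text{and}\qquad|\theta_\pm|\asymp|\theta'_\pm|.
\end{equation}

For the first bound, note that there are $\lesssim F$ choices of $\fr c$. For each of them, there are $\ll h_3(K)$ choices for the class of $\xi$ in $K^\times/(K^\times)^3$. Fix one solution in such a class, and mark its data with a subscript $0$. The others have $\xi=\xi_0\gamma^3$ with $\gamma\in\fr b_0^{-1}$. Taking $\theta_\pm=\xi_{0,\pm}^{1/3}\gamma_\pm$ in \eqref{E:theta} gives
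\[
|[\gamma,\gamma']_\sigma|\ll x^{2/3}|m|^{-1/2}|a_{0,\sigma}|^{-1}.
\]
By \eqref{E:c0}, these determinants lie in an ideal of norm $\asymp F/|Na_0|$. By Lemma~\ref{L:lines}, each part gives $\ll1+x^{2d/3}|m|^{-d/2}F^{-1}$ lines $k\gamma$. The first bound follows, since $k\gamma$ determines $k\xi$.

For the second bound, we fix $\fr b$ instead. The ideal $N_{K/k}\fr b$ has norm at most $x^d/F$ and is divisible by an integer $g\sim G$. So there are $\lesssim x^d/(FG^{d-1})$ choices of $\fr b$. For each solution, choose a near generator $f$ of $\fr f$; then $\xi/f\in\fr b^3$. Factoring a difference of cubes, we get $|\xi_+\xi'_--\xi_-\xi'_+|\ll x^{2/3}|a_\sigma|^2$ from \eqref{E:theta}. Within a part, the determinants $[\xi/f,\xi'/f']$ therefore lie in a box of size
\[
\ll x^{2d/3}|m|^{-d/2}|Na|^2F^{-2}\asymp x^{2d/3}|m|^{-d/2}N\fr b^2.
\]
They also lie in an ideal of norm $\asymp N\fr b^3$. So each part gives $\ll1+x^{2d/3}|m|^{-d/2}/N\fr b$ lines $k\xi$. Finally, $\sum_{\fr b}1/N\fr b\lesssim1$.
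\end{proof}

\subsection{Discriminants in a given class modulo cubes}
We will use the following uniform bound \cite[Theorem~1]{BCK}; see also \cite{PS}. A smooth conic in $\PP^2_k$ has $\ll_\epsilon H^{d+\epsilon}$ rational points of absolute multiplicative height at most $H$, with a constant independent of the conic.

\begin{lemma}\label{L:cubes}
Let $c\in\OO_k$ be non-zero, with $\hs c\leq x^{O(1)}$. The number of $j$-invariants of pairs $(a,b)\in W(x)$ with $b^2-a^3=c\alpha^3$ for some $\alpha\in\OO_k$ is
\[
\lesssim\min\big\{x^d|Nc|^{-1/3},\ \hs c^{O(1)}x^{7d/9}\big\}.
\]
\end{lemma}
\begin{proof}
Restrict to $\max\{|a_\sigma|,x^{2/3}\}\sim A_\sigma$, and put $A=\prod A_\sigma$. There are $\ll A|Nc|^{-1/3}$ choices of $\alpha$. For each of them, Lemma~\ref{L:forms}(i) places $a$ in $O(1)$ boxes with radii $\asymp x^2/A_\sigma^2\gg1$. Since $a^3+c\alpha^3$ is a square, Lemma~\ref{L:sieve} leaves $\lesssim x^d/A$ choices of $a$. This proves the first bound.

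For the second bound, we count the ratios $a/\alpha$, which determine $j$. Let $\fr e$ be the ideal generated by $a$ and $\alpha$, and restrict to $N\fr e\sim Y$. Dividing $(a,\alpha)$ by a near generator of $\fr e$ gives $(u,v)\in\OO_k^2$ with $\hs{u^3+cv^3}\ll x^2Y^{-3/d}$. Apply Lemma~\ref{L:forms}(ii) to the vectors $(u_\sigma,c_\sigma^{1/3}v_\sigma)$, and then apply Lemma~\ref{L:lines}. As $|Nc|\geq1$, we obtain $\lesssim1+x^{4d/3}Y^{-2}$ ratios. This suffices if $Y\geq x^{5d/18}$.

It remains to show that a single $\fr e$ gives $\lesssim\hs c^{O(1)}x^{d/2}$ ratios. In the \'etale algebra $L=k[\theta]/(\theta^3-c)$, the element $\xi=a+\theta\alpha$ has norm $b^2$, and all its conjugates are $O(x)$. Above a prime $\fr p\nmid3c\fr e$, at most one prime of $L$ divides $\xi$, and it has degree one. So the valuation of $\xi$ there is even. The factors of $L$ have discriminants and class numbers $\ll\hs c^{O(1)}$. Hence $\xi$ lies in $\lesssim\hs c^{O(1)}$ classes modulo squares.

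We choose a good representative of each class, working in one factor of $L$ at a time. Let this factor have degree $n$ over $\QQ$, embeddings $\tau$, and discriminant $\pm D$. Take $\xi_1$ in the class and write $(\xi_1)=\fr c\fr b^2$, with $\fr c$ integral and squarefree. Minkowski's theorem gives a non-zero $z\in\fr b^{-1}$ such that $\xi_0:=\xi_1z^2$ satisfies $\hs{\xi_0}\ll(D\,N\fr c)^{1/n}$. Then $(\xi_0)=\fr c\fr b_0^2$, with $\fr b_0$ integral and $N\fr b_0\ll D^{1/2}$. Since $|N\xi_0|\geq N\fr c$, we also have $|\tau(\xi_0)|\gg1/D$ for all $\tau$. So if $\xi=\xi_0\gamma^2$, then $\gamma\in\fr b_0^{-1}$ and $\hs\gamma\ll(Dx)^{1/2}$.

The coordinates $\Tr_{L/k}(\theta^i\gamma)$, for $0\leq i\leq2$, therefore define a point of $\PP^2(k)$ of height $\ll\hs c^{O(1)}x^{1/2}$. This point determines $a/\alpha$, and it lies on the smooth conic $\Tr_{L/k}(\theta\xi_0\gamma^2)=0$. The bound for conics finishes the proof.
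\end{proof}

\section{Few elliptic curves have small image at finite level}\label{S:images}
In this section, $k$ is an arbitrary number field.

\begin{prop}\label{P:images}
Fix a positive integer $m_0$. For all but $\lesssim x^{8d/9}$ pairs $(a,b)\in B_k^*(x)$, we have $\rho_{E(a,b),m}(G_k)\supseteq\SL_2(\ZZ/m\ZZ)$ for $m=m_0$ and for every prime $m$.
\end{prop}

\subsection{Galois image modulo a fixed integer}
\begin{lemma}\label{L:level}
Fix $m\geq1$. Consider the elliptic curves $E/k$ that have no rational point of order $2$ and satisfy $\rho_{E,m}(G_k)\not\supseteq\SL_2(\ZZ/m\ZZ)$. The set of their $j$-invariants has exponent $8d/9$.
\end{lemma}
\begin{proof}
We may fix the group $\Gamma=\pm\rho_{E,m}(G_k)$. The index $n$ of $\Gamma\cap\SL_2(\ZZ/m\ZZ)$ in $\SL_2(\ZZ/m\ZZ)$ exceeds $1$. Otherwise $\rho_{E,m}(G_k)$ would contain every square in $\SL_2(\ZZ/m\ZZ)$, hence $-I$, and hence the whole group.

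The modular curve $X_\Gamma$ is smooth, projective and geometrically irreducible over $k$; see \cite[Chapter~IV]{DR}. It has a map $j\colon X_\Gamma\to\PP^1$ of degree $n$, unramified outside $0$, $1728$ and $\infty$. The ramification indices divide $3$ over $0$ and divide $2$ over $1728$. The values that we are counting lie in $j(X_\Gamma(k))$ and have height at most $x^{O(1)}$. If the genus is positive, there are $\lesssim1$ of them, by the theorems of Mordell--Weil and Faltings. So assume that $X_\Gamma=\PP^1_k$.

\emph{The case $n=2$.} The branch points are $1728$ and $\infty$, so $j-1728=\beta t^2$ in a suitable coordinate $t$. Thus $b^2-a^3$ lies in a fixed class modulo squares. By Remark~\ref{R:denominator} and Lemma~\ref{L:squares}, each type gives $\lesssim\min\{F,x^d/F\}+x^{2d/3}\ll x^{2d/3}$ values of $j$.

\emph{The case $n=3$.} By Riemann--Hurwitz, $j$ has a triple zero. If it also has a triple pole, then $j=\beta t^3$. So $b^2-a^3$ lies in a fixed class modulo cubes, and Lemma~\ref{L:cubes} gives the exponent $7d/9$. Otherwise $j$ has a simple and a double pole and is branched over $1728$. We can then write $j=\beta(t+16)^3/t$, and the critical value $1728\beta$ at $t=8$ shows that $\beta=1$. This is the standard parametrization of $X_0(2)$. So $E$ has a rational point of order $2$, which was excluded.

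\emph{The case $n\geq4$.} Write $b^2/a^3=1-1728/j=R(u,v)/Q(u,v)$, with fixed coprime binary forms $R$ and $Q$ of degree $n$ over $\OO_k$. The linear factors of $R$ have multiplicity at most $2$. Choose $u,v\in\OO_k$ generating an ideal of bounded norm. The values $Q(u,v)$ and $R(u,v)$ then also generate an ideal of bounded norm, so
\[
a^3=y\,Q(u,v),\qquad b^2=y\,R(u,v)
\]
for some $y\in k^\times$ with bounded denominator. Scaling $(u,v)$ by a unit, we may assume that $|y_\sigma|\asymp Y$ for all $\sigma$, where $Y$ is dyadic and $1\leq Y\ll x^2$. With $X=x^2/Y$, we have
\[
\hs u,\hs v\ll(x^3/Y)^{1/n}\qquad\text{and}\qquad\hs{R(u,v)}\ll X.
\]
Lemmas~\ref{L:forms}(ii) and \ref{L:lines} leave $\lesssim X^{2d/n}$ points $(u:v)$. This is enough unless $n=4$ and $Y\leq x^{2/9}$.

In that case, Riemann--Hurwitz shows that $j$ has one simple and one triple zero. Both are rational, so we may assume from the start that $Q=quv^3$ with $q$ constant. Then $z=a/v$ satisfies $z^3=qyu$, and so has bounded denominator. Restrict to $\max\{|u_\sigma|,|v_\sigma|,X^{1/4}\}\sim H_\sigma$. There are $\ll Y^d$ choices of $y$ and $\ll\prod(YH_\sigma)^{1/3}$ choices of $z$, and these determine $u$. The form $R$ is not divisible by the variable $u$, so Lemma~\ref{L:forms}(i) then places $v$ in $O(1)$ boxes with radii $\asymp X^{1/2}/H_\sigma\gg1$. The total is
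\[
\ll Y^d\prod_\sigma Y^{1/3}X^{1/2}H_\sigma^{-2/3}\ll Y^d(XY)^{d/3}\leq x^{8d/9}.\qedhere
\]
\end{proof}

\subsection{Galois image modulo large primes}
The use of Tate curves in the next proof goes back to Serre \cite[Chapter~IV]{Ser68}.

\begin{lemma}\label{L:large}
Fix a sufficiently large $\ell_0$. Consider the elliptic curves $E/k$ with $\rho_{E,\ell}(G_k)\not\supseteq\SL_2(\ZZ/\ell\ZZ)$ for some prime $\ell>\ell_0$. The set of their $j$-invariants has exponent $17d/20$.
\end{lemma}
\begin{proof}
Take such $E$ and $\ell$ with $j=j(E)\in j(W(x))$. Let $\fr n$ be the product of the primes $\fr p$ with $\ord_{\fr p}j<0$. Write $\fr n=\fr n_1\fr n_2$, where $\fr n_1$ collects those with $\ell\mid\ord_{\fr p}j$. Then $\fr n_1^\ell$ divides the denominator of $j$.

Suppose that $\fr p\mid\fr n_2$. Over an extension of $k_{\fr p}$ of degree at most $2$, the curve $E$ is a Tate curve whose parameter $q$ has valuation prime to $\ell$. So $\rho_{E,\ell}(G_k)$ contains an element of order $\ell$ whose only stable line is the subgroup $\mu_\ell$ of the Tate curve. A subgroup of $\GL_2(\ZZ/\ell\ZZ)$ of order divisible by $\ell$ contains $\SL_2(\ZZ/\ell\ZZ)$ or stabilizes a line \cite[Proposition~15]{Ser72}. Hence $E$ has a rational subgroup $C$ of order $\ell$, and $C$ equals $\mu_\ell$ at every $\fr p\mid\fr n_2$. The curve $E/C$ has Tate parameter $q^\ell$ at these primes, so $\fr n_2^\ell$ divides the denominator of $j(E/C)$.

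An isogeny of degree $\ell$ changes the stable Faltings height by at most $\frac12\log\ell$ \cite[Lemma~5]{Fal}. By the comparison with the height of $j$ in \cite[Proposition~2.1]{Sil}, the logarithmic height of $j(E/C)$ is $\ll\log x+\log\ell$. Altogether,
\[
\log N\fr n\ll(\log x+\log\ell)/\ell.
\]
For $\ell_0$ large and $x\geq2$, this gives $N\fr n\leq x^{d/20}$. The denominator $\fr d$ of $j/1728$ has norm at most $x^{O(1)}$ and its prime factors divide $6\fr n$. By Rankin's trick, each $\fr n$ allows $\lesssim1$ such ideals. It now suffices to show that each $\fr d$ arises from $\lesssim x^{4d/5}$ elements of $j(W(x))$.

Let $\fr g$ be the ideal generated by $a^3$ and $b^2$, so that $(b^2-a^3)\OO_k=\fr g\fr d$. Restrict to $N\fr g\sim Y\leq x^{2d}$. The element $j/1728-1$ generates $(b^2\fr g^{-1})\fr d^{-1}$, so there are $\lesssim x^{2d}/Y$ values of $j$. On the other hand, $\fr g$ is squarefull, so there are $\lesssim Y^{1/2}$ choices of $\fr g$ and of $D=b^2-a^3$. Given these, $b$ lies in a known ideal of norm at least $Y^{1/2}$, and $b^2-D$ is a cube. By Lemma~\ref{L:sieve}, we get $\lesssim x^{d/2}Y^{1/4}$ pairs in all. Finally, $\min\{x^{2d}/Y,\,x^{d/2}Y^{1/4}\}\leq x^{4d/5}$.
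\end{proof}

\subsection{Proof of Proposition~\ref{P:images}}
Apply Lemma~\ref{L:level} to $m_0$ and to the primes up to $\ell_0$, and Lemma~\ref{L:large} to the remaining primes. Since $17/20<8/9$, the proposition follows from Lemma~\ref{L:twists}.\qed

\section{Discriminants}\label{S:disc}

\begin{prop}\label{P:disc}
Let $k\neq\QQ$ and $r\in\{2,3\}$, and assume that $\mu_r\subseteq k$. The number of $(a,b)\in B^*_k(x)$ with $\sqrt[r]{\Delta_{a,b}}\in k^\cyc$ is $\lesssim x^{5/2}$ if $d=2$. If $d\geq3$, it is $\ll x^{d-\delta}$ for some $\delta>0$.
\end{prop}

We keep these hypotheses throughout the section.

\begin{lemma}\label{L:shape}
There is a finite set $\ca B$ of non-zero elements of $\OO_k$ with the following property. Every $\Delta\in k^\times$ with $\sqrt[r]\Delta\in k^\cyc$ lies in $\beta m(k^\times)^r$, where $\beta\in\ca B$ and
\begin{enumerate}
\item if $r=2$, then $m$ is a squarefree integer;
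\item if $r=3$, then $m=\pi\bar\pi^2$ for some $\pi\in\ZZ[\mu_3]$ with $\pi\bar\pi$ squarefree.
\end{enumerate}
If $r=2$ and $d$ is odd, we may take $\ca B=\{1\}$.
\end{lemma}
\begin{proof}
The Kummer character of $\Delta$ factors through the open subgroup $\Gal(k^\cyc/k)$ of $\Zhat^\times$. So it extends to a Dirichlet character $\chi$, and $\chi^r$ is one of the finitely many characters of $\Gal(k\cap\QQ^\cyc/\QQ)$. For each value of $\chi^r$ that occurs, put into $\ca B$ one integral element $\beta$ that produces it. The Kummer character of $\Delta/\beta$ then extends to a character of $G_\QQ$ of order dividing $r$. If $r=2$ and $d$ is odd, this already holds for $\Delta$, with the extension $\chi^d$.

This settles the case $r=2$. A cubic character of $G_\QQ$ corresponds over $\QQ(\mu_3)$ to a class $m$ with $m\bar m$ a cube. Modulo cubes, $m=\pi\bar\pi^2$ with $\pi=m^2$. The class of $\pi\bar\pi^2$ is unchanged if we remove from $\pi$ a rational factor, a cube or a factor $\sqrt{-3}$, or if we replace a factor $\varpi^2$ by $\bar\varpi$. So we can make $\pi$ integral with $\pi\bar\pi$ squarefree.
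\end{proof}

\begin{remark}
For $r=2$, this is essentially the description in \cite[\S6]{Zyw}. For $r=3$, rational $m$ do not suffice: if $\pi\bar\pi$ is a large prime, then $\pi\bar\pi^2$ has different valuations modulo $3$ at the primes above it.
\end{remark}

\subsection{Large values of $m$}
The factorization in the next lemma is a device of Soundararajan, also used in \cite[\S4]{HBP}.

\begin{lemma}\label{L:conic}
Let $u,v\in\OO_k$ be non-zero, with $u/v\notin\QQ$ and $\hs u,\hs v\leq x^{O(1)}$. There are $\lesssim1$ elements $b\in\OO_k$ with $\hs b\leq x^{O(1)}$ and $b^2\in u+\QQ v$.
\end{lemma}
\begin{proof}
Choose embeddings $\sigma$ and $\tau$ that differ on $u/v$. Since $(b^2-u)/v$ is rational,
\[
(\sqrt{v_\tau}\,b_\sigma+\sqrt{v_\sigma}\,b_\tau)(\sqrt{v_\tau}\,b_\sigma-\sqrt{v_\sigma}\,b_\tau)=v_\tau u_\sigma-v_\sigma u_\tau\neq0.
\]
By Lemma~\ref{L:basic}(ii), there are $\lesssim1$ choices for the two factors. Their sum determines $b$.
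\end{proof}

\begin{lemma}\label{L:tubes}
In the setting of \S\ref{SS:squares}, the number of $j$-invariants of solutions of type $(F,G)$ with $|m|\sim M$ is
\begin{equation}\label{E:III}
\lesssim x^2+M^{-d/2}\big(x^{(10d+5)/6}F^{-1}+x^{3d/2+1}F^{-2/d}+x^{3d/2}G\big).
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $j\in\QQ$. Write $(a,b)=(t^2a_0,t^3b_0)$, where $a_0,b_0\in\ZZ$ and no prime $p$ has both $p^2\mid a_0$ and $p^3\mid b_0$. Then $t$ has bounded denominator, and taking norms gives $a_0,b_0\ll x$. This accounts for the term $x^2$.

If $j\notin\QQ$, then $a^3/(\beta\alpha^2)\notin\QQ$. By Lemma~\ref{L:conic}, it suffices to count the pairs $(\alpha,a)$. Restrict to $\max\{|a_\sigma|,x^{2/3}\}\sim A_\sigma$, where $x^{2/3}\leq A_\sigma\leq x$, and put
\[
A=\prod_\sigma A_\sigma,\qquad V=x^{2d}/A^2,\qquad L=\max_\sigma A_\sigma^3/x^2.
\]
Since $|\alpha_\sigma|\ll A_\sigma^{3/2}M^{-1/2}$ and $\fr f\mid c_0\alpha$, there are $\lesssim A^{3/2}M^{-d/2}$ pairs $(\alpha,\fr f)$. Fix one of them.

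We have $|a_\sigma^3+m\beta_\sigma\alpha_\sigma^2|\leq x^2$. So by Lemma~\ref{L:forms}(i), $a$ lies in one of the $O(1)$ symmetric convex bodies
\[
\ca T=\bigcup_{-2\leq t\leq2}\{z\in\RR\otimes k:|z_\sigma-tw_\sigma|\leq Cx^2/A_\sigma^2\text{ for all }\sigma\}.
\]
Here $C$ is a constant and $w_\sigma$ is a cube root of $M\beta_\sigma\alpha_\sigma^2$, so $w_\sigma\ll A_\sigma$. For $\rho\geq1$, the dilate $\rho\ca T$ is covered by $O(L)$ boxes of size $O(\rho^dV)$. Hence
\[
|\fr f\cap\rho\ca T|\ll L(1+\rho^dV/F).
\]
If $\fr f\cap\ca T$ lies on a real line, then $a$ is $\pm g$ times a fixed primitive vector of $\fr f$, which gives $O(G)$ choices. Otherwise two of the successive minima are at most $1$, and Lemma~\ref{L:basic}(iv) gives $|\fr f\cap\ca T|\ll\rho^{-2}|\fr f\cap\rho\ca T|$. Take $\rho^d=\max\{1,F/V\}$. The number of pairs $(\alpha,a)$ is then
\[
\lesssim A^{3/2}M^{-d/2}\big(LV/F+L(V/F)^{2/d}+G\big).
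\]

The quantity $A^{3/2}LV=x^{2d-2}A^{-1/2}\max_\sigma A_\sigma^3$ is at most
\[
x^{2d-2}\cdot x^{5/2}\cdot x^{-(d-1)/3}=x^{(10d+5)/6}.
\]
If $d=2$, the second term equals the first. If $d\geq3$, then $A^{3/2}LV^{2/d}=x^4A^{3/2-4/d}L\leq x^{3d/2+1}$. For the third term, use $A\leq x^d$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:disc}}
The number $-27$ is both a square and a cube in $k^\cyc$. By Lemma~\ref{L:twists}, Lemma~\ref{L:shape} and Remark~\ref{R:denominator}, it suffices to fix $\beta\in\ca B$ and count the $j$-invariants of pairs in $W(x)$ with $b^2-a^3=\beta m\alpha^r$. Here $\alpha\in\OO_k$, and $m$ is as in Lemma~\ref{L:shape}.

Let $r=3$. Then $|Nm|=|\pi|^{3d}$ and $|\pi|\ll x$. By Lemma~\ref{L:cubes}, the count is
\[
\lesssim\sum_{\pi\in\ZZ[\mu_3],\ 0<|\pi|\ll x}\min\big\{x^d|\pi|^{-d},\ |\pi|^{O(1)}x^{7d/9}\big\}.
\]
This is $\lesssim x^2$ if $d=2$. If $d>2$, splitting the sum at a small power of $x$ gives $O(x^{d-\delta})$.

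Now let $r=2$, and recall that $\beta=1$ if $d=3$. Proposition~\ref{P:class} gives $\sum_{|m|\sim M}h_3(K_m)\lesssim M^\lambda$, where
\[
\lambda=3/2\quad(d=2),\qquad\lambda=47/30\quad(d=3),\qquad\lambda=9d/16\quad(d\geq4).
\]
Let $J$ be the number of $j$-invariants of solutions of type $(F,G)$ with $|m|\sim M$. Besides \eqref{E:III}, we have two bounds from Lemma~\ref{L:squares}:
\begin{align}
J&\lesssim M^\lambda F+x^{2d/3}M^{\lambda-d/2},\label{E:I}\\
J&\lesssim x^dMF^{-1}G^{1-d}+x^{2d/3}.\label{E:II}
\end{align}

Suppose that $d=2$. If $MF\leq x^{5/3}$, then \eqref{E:I} gives $J\lesssim x^{5/2}$. Otherwise \eqref{E:III} and \eqref{E:II} give $J\lesssim x^{5/2}+\min\{x^3G/M,\,x^2M/G\}\ll x^{5/2}$.

Suppose that $d\geq3$. The values of $\lambda$ above satisfy
\begin{equation}\label{E:lambda}
\frac d2\leq\lambda\leq\frac{9d}{16},\qquad\lambda<\frac{3d^2}{4d+5},\qquad\lambda<\frac{d^2-d+2}{d+2}<d-1.
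\end{equation}
Write $(M,F,G)=(x^\mu,x^\phi,x^\psi)$. Each of \eqref{E:III}, \eqref{E:I} and \eqref{E:II} bounds $J$ by a power of $x$ whose exponent is a continuous function of $(\mu,\phi,\psi)\in[0,4]\times[0,d]\times[0,1]$. By compactness, it suffices to show that the three exponents are never all at least $d$.

Assume that they are. By \eqref{E:III}, one of the following holds:
\[
\text{(a) }\ \frac{d\mu}2+\phi\leq\frac{4d+5}6,\qquad
\text{(b) }\ \frac{d\mu}2+\frac{2\phi}d\leq\frac d2+1,\qquad
\text{(c) }\ d(\mu-1)\leq2\psi.
\]
In each case $\mu<2$, so the second term of \eqref{E:I} has exponent at most $2d/3+d/8<d$. Thus \eqref{E:I} and \eqref{E:II} give
\[
\lambda\mu+\phi\geq d\qquad\text{and}\qquad\mu\geq\phi+2\psi.
\]
In particular, $\mu\geq d/(\lambda+1)$. We now go through the cases.
\begin{itemize}
\item In case (a), we get $d\leq\lambda\mu+\phi\leq\frac{2\lambda}d\cdot\frac{4d+5}6$.
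\item In case (b), we get $(d/2-2\lambda/d)\mu\leq d/2-1$. The lower bound for $\mu$ turns this into $d^2-d+2\leq\lambda(d+2)$.
\item In case (c), we get $\mu\geq(d-\lambda\mu)+d(\mu-1)$, and so $\lambda\geq d-1$.
\end{itemize}
Each conclusion contradicts \eqref{E:lambda}.\qed

\section{Elliptic curves with non-maximal Galois action}\label{S:proof}

\subsection{The main term}
\begin{lemma}\label{L:main term}
We have $|B_k(x)\setminus B_k^*(x)|=c_k\,x^d(\log x)^s+O(x^d(\log x)^{s-1})$.
\end{lemma}
\begin{proof}
There are $O(x^d)$ pairs with $a=0$. The pairs whose cubic has a given root $r\in\OO_k$ are $(c-r^2,-rc)$ with $c\in\OO_k$. Let $n(r)$ be the number of these of norm at most $x$. Every root satisfies $\hs r\ll x^{1/2}$, so only $O(x^d)$ of our cubics split completely over $k$. These include all the singular ones. It therefore suffices to estimate $\sum_rn(r)$.

We have $|c_\sigma|\ll x/\max\{1,|r_\sigma|\}$, so $n(r)\ll x^d/\prod_\sigma\max\{1,|r_\sigma|\}$. If we restrict $\max\{1,|r_\sigma|\}$ to a dyadic range at each of the $s$ places, the sum of the $n(r)$ is thus $O(x^d)$. Hence the $r$ outside
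\[
\Omega=\{r\in\RR\otimes k:1\leq|r_\sigma|\leq x^{1/2}\text{ for all }\sigma\}
\]
contribute $O(x^d(\log x)^{s-1})$.

For $r\in\Omega$, put $\eta(r)=\max_\sigma(|r_\sigma|^{-1}+|r_\sigma|^2/x)$. If $\hs{rc}\ll x$, then $\hs{c-r^2}\ll\eta(r)x$. The lattice $r\OO_k$ also has a fundamental domain of diameter $O(\eta(r)x)$. Comparing with the region $\|(0,b)\|\leq x$, we find that
\[
n(r)=\kappa x^d\big(1+O(\eta(r))\big)/|Nr|.
\]
Summing over dyadic ranges gives $\sum_{r\in\OO_k\cap\Omega}\eta(r)/|Nr|\ll(\log x)^{s-1}$. With an error of the same size, $\sum_{r\in\OO_k\cap\Omega}1/|Nr|$ equals $\int_\Omega dr/|Nr|$ divided by the covolume $2^{-r_2}|d_k|^{1/2}$ of $\OO_k$. The integral has a factor $\log x$ for each real place and a factor $\pi\log x$ for each complex place.
\end{proof}

\subsection{Proof of Theorems~\ref{T:main} and \ref{T:quadratic}}
By Proposition~\ref{P:criterion}(i), a pair in $B_k^*(x)$ with non-maximal image is one of the exceptions in Proposition~\ref{P:images} (with $m_0=72$) or is counted in Proposition~\ref{P:disc}. This gives the upper bounds for $B^*_k(x)$. Every pair in $B_k(x)\setminus B_k^*(x)$ has non-maximal image, so the statements about $B_k(x)$ follow from Lemma~\ref{L:main term}.

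For the lower bound in Theorem~\ref{T:quadratic}, take $(a,b)\in\ZZ^2$. A cubic that is irreducible over $\QQ$ stays irreducible over a quadratic field. So by Lemma~\ref{L:main term} for $\QQ$, there are $\gg x^2$ such pairs in $B_k^*(x)$. For each of them, $\sqrt{\Delta_{a,b}}\in\QQ^\cyc$. Thus $\rho_{E(a,b)}(G_k)\cap\SL_2(\Zhat)=\rho_{E(a,b)}(G_{k^\cyc})$ does not surject onto $\SL_2(\ZZ/2\ZZ)$.\qed

\subsection{Proof of Theorem~\ref{T:Q}}
A curve with complex multiplication or with a rational point of order $2$ has adelic index at least $3$. The theorem therefore follows from Proposition~\ref{P:criterion}(ii), Proposition~\ref{P:images} and Lemma~\ref{L:main term}.\qed

\appendix
\section{Torsion in class groups}\label{S:class}
Assume that $d\geq2$, fix a non-zero $\beta\in\OO_k$, and let $K_m$ be as in \S\ref{SS:squares}. In this appendix, $m$ is always squarefree and $\lesssim$ hides a factor $M^\epsilon$.

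\begin{prop}\label{P:class}\hfill
\begin{enumerate}
\item We have $\sum_{|m|\sim M}h_3(K_m)\lesssim M^{d/2}+M^{3(d+2)/8}$.
\item If $d=3$ and $\beta=1$, then $\sum_{|m|\sim M}h_3(K_m)\lesssim M^{47/30}$.
\end{enumerate}
\end{prop}

Part (i) adapts \cite[\S2]{HBP} to the Arakelov class groups used in \cite{EV}; see also \cite{FW}. A relative form of the argument of \cite{EV} is given in \cite[\S2]{LWW}. For (ii) we also work relative to a subfield, and Lemma~\ref{L:admissible} counts the relations that then arise.

We may assume that $M$ is large. Then $K=K_m$ is a field with discriminant $O(M^d)$. Its class number and regulator satisfy $h_K\ll h_KR_K\lesssim M^{d/2}$.

\subsection{Split primes}
Let $P=M^{(d+2)/8}$ in case (i), and $P=M^{13/30}$ in case (ii). Fix a finite Galois extension of $\QQ$ containing $\sqrt\beta$ and the Hilbert class field of $k$. Let $\ca P$ be the set of primes $p\sim P$ that split completely in it, so $|\ca P|\asymp P/\log P$. For each $p\in\ca P$, choose a generator $\pi_p$ of one prime of $k$ above $p$, with all conjugates of size $\asymp P^{1/d}$. Put $\ca P_m=\{p\in\ca P:(\frac mp)=1\}$.

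\begin{lemma}
We have $|\ca P_m|\geq|\ca P|/3$ for all but $\lesssim1$ values of $m$ with $|m|\sim M$.
\end{lemma}
\begin{proof}
Fix an integer $n$ with $P^n\geq M^2$. Distinct $m$ give distinct primitive characters of conductor $O(M)$. The multiplicative large sieve, applied to the $n$-th power of the sum over $p$, gives
\[
\sum_{|m|\sim M}\Big|\sum_{p\in\ca P}\Big(\frac mp\Big)\Big|^{2n}\ll_n(M^2+P^n)|\ca P|^n\lesssim|\ca P|^{2n}.
\]
Only $O(1)$ primes of $\ca P$ divide $m$. So if $|\ca P_m|<|\ca P|/3$, then $m$ contributes $\gg|\ca P|^{2n}$.
\end{proof}

The exceptional $m$ contribute $\lesssim M^{d/2}$ to Proposition~\ref{P:class}, and we discard them. For $p\in\ca P_m$, write $\pi_p\OO_K=\fr P_p\bar{\fr P}_p$.

\subsection{Arakelov class groups}
Consider pairs $(\fr A,w)$, where $\fr A$ is a fractional ideal of $K$ and $w=(w_\tau)$ is a family of positive reals indexed by the embeddings of $K$, with $w_{\bar\tau}=w_\tau$ and $\prod w_\tau=N\fr A$. Let $\ca A_K$ be the group of such pairs modulo the pairs $(\eta\OO_K,(|\tau\eta|))$ with $\eta\in K^\times$. It is an extension of the class group by a compact torus. With Lebesgue measure in $\log w$, its volume is $\asymp h_KR_K$. The subgroup $\ca A_K^3$ of cubes contains the torus and has index $h_3(K)$.

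Let $U\subseteq\ca A_K^3$ be the image of the pairs $(\OO_K,w)$ with all $|\log w_\tau|\leq1$. Only $O(1)$ units have all their conjugates bounded, so $\vol U\asymp1$. Let $g_p$ be the cube of the class of $(\fr P_p,(p^{1/(2d)})_\tau)$.

In case (i), let $\ca H$ be the trivial group, of volume $1$. In case (ii), let $K_0=\QQ(\sqrt m)$ and $\ca H=\ca A_{K_0}^3$. In both cases there is a natural homomorphism $\iota\colon\ca H\to\ca A_K^3$. For $p,p'\in\ca P_m$, define
\[
v_m(p,p')=\vol\{h\in\ca H:g_pg_{p'}^{-1}\iota(h)\in UU^{-1}\}.
\]
The function $\varphi(g)=\sum_{p\in\ca P_m}\vol\{h\in\ca H:g\in g_p\iota(h)U\}$ on $\ca A_K^3$ satisfies
\[
\int\varphi=|\ca P_m|\vol(\ca H)\vol(U),\qquad\int\varphi^2\leq\vol(\ca H)\vol(U)\sum_{p,p'}v_m(p,p').
\]
By Cauchy--Schwarz, $\vol(\ca A_K^3)\geq(\int\varphi)^2/\int\varphi^2$. Therefore
\begin{equation}\label{E:CS}
h_3(K)\lesssim\frac{M^{d/2}}{P^2\vol\ca H}\sum_{p,p'\in\ca P_m}v_m(p,p').
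\end{equation}

Suppose that $h=(\fr a,w)$ is counted by $v_m(p,p')$; in case (i), read $\fr a=1$ and $w=1$. Then $\fr a\fr P_p^3\fr P_{p'}^{-3}$ has a generator $\eta$ with $|\tau\eta|\asymp w_\tau$. The element $\xi=\pi_{p'}^3\eta$ satisfies
\begin{equation}\label{E:xi}
\xi\OO_K=\fr a\,\fr P_p^3\bar{\fr P}_{p'}^3,\qquad|\tau\xi|\asymp P^{3/d}w_\tau,\qquad\xi\bar\xi=N(\fr a)\,\varepsilon a^3.
\end{equation}
Here $a:=\pi_p\pi_{p'}$, and $\varepsilon$ is a unit of $k$ with bounded conjugates, so it has $O(1)$ possible values. If $p\neq p'$, then
\begin{equation}\label{E:parity}
\varepsilon a^3\notin\beta\,\QQ^\times(k^\times)^2,
\end{equation}
because $a$ has odd valuation at exactly one of the $d\geq2$ primes above $p$.

\subsection{Proof of Proposition~\ref{P:class}(i)}
Suppose that $p\neq p'$ and $v_m(p,p')=1$. Write $\xi=b+\alpha\sqrt{\beta m}$. Then $b$ and $\alpha$ have bounded denominators, and $\alpha\neq0$ because $\xi\OO_K\neq\bar\xi\OO_K$. Also $\hs\alpha\ll P^{3/d}M^{-1/2}$. So there are $\ll P^5M^{-d/2}$ choices of $(p,p',\varepsilon,\alpha)$. We have $b^2=\varepsilon a^3+m\beta\alpha^2$. By \eqref{E:parity} and Lemma~\ref{L:conic}, each choice allows $\lesssim1$ values of $b$, and hence of $m$. Adding the terms with $p=p'$ and summing \eqref{E:CS} gives
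\[
\sum_mh_3(K_m)\lesssim M^{d/2}P^{-2}\big(MP+P^5M^{-d/2}\big)\ll M^{3(d+2)/8}.
\]
This proves (i).\qed

\subsection{Cubic fields}
From now on, $d=3$ and $\beta=1$. An element of $\OO_k$ is \emph{primitive} if no rational prime divides it. Fix a unit $\varepsilon$.

\begin{definition}
A pair $(a,\gamma)\in\OO_k^2$ is \emph{admissible} if $Na$ is squarefree, $\gamma$ is primitive, and there are $u,v\in d_k^{-1}\OO_k$, coprime away from $d_k$, such that
\[
\Tr(\gamma u)=\Tr(\gamma v)=0\qquad\text{and}\qquad\varepsilon a^3\in\ZZ u^2+\ZZ uv+\ZZ v^2.
\]
\end{definition}

For $z,z'\in k$, with conjugates $z_i$ and $z'_i$, let $z\wedge z'$ be the element of $k$ whose conjugates are the entries of the cross product $\sqrt{d_k}\,(z_i)\times(z'_i)$. It is integral if $z$ and $z'$ are, and it is orthogonal to both under the trace form. If $z$ and $z'$ are linearly independent over $\QQ$, the lattice $\ZZ z+\ZZ z'$ has covolume $\asymp\hs{z\wedge z'}$.

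\begin{lemma}\label{L:admissible}
Let $1\leq A,\Gamma\leq M^{O(1)}$. The number of admissible pairs with $\hs a\leq A$ and $\hs\gamma\leq\Gamma$ is $\lesssim A^3+A^2\Gamma^{4/3}+\Gamma^3$.
\end{lemma}
\begin{proof}
Let $n$ be the part of $|N\gamma|$ prime to $6d_k$, and restrict to $n\sim Y\leq\Gamma^3$. By Lemma~\ref{L:basic}(ii), there are $\lesssim Y$ such $\gamma$.

We first derive congruences for $a$. Let $\ell^e\,\|\,n$, with $\ell$ prime and $e\geq1$. Let $\ca W$ be the ring of integers of the maximal unramified extension of $\QQ_\ell$. The three embeddings $z\mapsto z_i$ identify $\OO_k\otimes\ca W$ with $\ca W^3$. Some $\gamma_i$ is a unit, since $\gamma$ is primitive. If it were the only one, the trace conditions would give $\ell\mid u_i$ and $\ell\mid v_i$, which is excluded. So we may number the embeddings so that $\gamma_2$ and $\gamma_3$ are units and $\ell^e\,\|\,\gamma_1$. Then $\gamma_2u_2\equiv-\gamma_3u_3$ and $\gamma_2v_2\equiv-\gamma_3v_3$ modulo $\ell^e$, so
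\begin{equation}\label{E:congruence}
\varepsilon_2\gamma_2^2a_2^3\equiv\varepsilon_3\gamma_3^2a_3^3\pmod{\ell^e}.
\end{equation}
Both sides are units, because $Na$ is squarefree. Thus $a_2\equiv\rho a_3\bmod{\ell^e}$ for one of three values of $\rho$ determined by $\gamma$. This congruence defines a sublattice of $\OO_k$ of index divisible by $\ell^e$. Combining the primes $\ell$, we place $a$ in one of $\lesssim1$ lattices $\Lambda\subseteq\OO_k$ of index at least $n$.

Fix $\gamma$ and $\Lambda$, and consider the set of $a$ that occur. These elements are primitive. If they span a line over $\QQ$, there are at most two of them, for a total of $\lesssim\Gamma^3$ pairs. If they span $k$, there are $\ll A^3/Y$ of them, for a total of $\lesssim A^3$.

Suppose that they generate a lattice of rank two, with basis $z,z'$, and put $\nu=z\wedge z'$. There are then $\ll A^2/\hs\nu$ of them. With $\ell^e$ as above, the definition of $\Lambda$ gives $\ell^e\mid\nu_1$. Hence $n\mid N\nu$ and $\hs\nu\geq Y^{1/3}$. Moreover, $\Tr(\nu a)=0$ gives $\nu_2a_2\equiv-\nu_3a_3\bmod{\ell^e}$. Cubing this and dividing by \eqref{E:congruence}, we find that
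\[
t:=\Tr\big(\nu^3/(\varepsilon\gamma^2)\big)\equiv0\pmod{\ell^e}.
\]
So the rational integer $(N\gamma)^2t$ is divisible by $n^3$, while its size is $\ll\hs\nu^3\Gamma^4$. It follows that $t=0$ unless $\hs\nu\gg Y\Gamma^{-4/3}$. The cases with $\hs\nu\gg Y\Gamma^{-4/3}$ give $\lesssim A^2\Gamma^{4/3}$ pairs.

We are left with $t=0$ and $\hs\nu\ll Y\Gamma^{-4/3}$. The quotient $\omega=\nu/\gamma$ is integral away from $6d_k$. The part of its norm prime to $6d_k$ is $\ll Y^2\Gamma^{-4}\leq\Gamma^2$, and its height is at most $M^{O(1)}$. So there are $\lesssim\Gamma^2$ choices of $\omega$. Let $H(\omega)$ be the absolute height of $(\omega_1:\omega_2:\omega_3)$. It is comparable to the height of the line $\QQ\omega$ as a point of $\PP^2(\QQ)$, so $O(X^3)$ lines have $H(\omega)\leq X$.

The equation $t=0$ reads $\Tr(\gamma\omega^3/\varepsilon)=0$. It places $\gamma$ in a rank two lattice of covolume $\asymp H(\omega^3/\varepsilon)\asymp H(\omega)^3$. This lattice has $\ll1+\Gamma^2/H(\omega)^3$ primitive vectors of size at most $\Gamma$. Summing over the lines $\QQ\omega$ leaves $\lesssim\Gamma^2$ values of $\gamma$. The number of remaining pairs is therefore
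\[
\lesssim\min\{Y,\Gamma^2\}\cdot A^2Y^{-1/3}\leq A^2\Gamma^{4/3}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{P:class}(ii)}
Fix $m$, $p$ and $p'$. Suppose that $h$ and $h'$ give elements $\xi$ and $\xi'$ in \eqref{E:xi} with $\xi'/\xi\in K_0^\times$. Then $h'/h$ is represented by a pair $(\OO_{K_0},w)$ with $w_\tau\asymp1$. Hence $v_m(p,p')$ is at most a constant times the number of classes in $K^\times/K_0^\times$ that contain such a $\xi$.

If $p=p'$, then $\eta=\xi/\pi_p^3$ generates $\fr a\OO_K$. The ratios of its three conjugates over $K_0$ are then units of bounded degree with bounded conjugates. There are $O(1)$ possibilities for these ratios, and they determine $\eta$ modulo $K_0^\times$. So $v_m(p,p)\ll1$.

Suppose that $p\neq p'$. Let $e_1,e_2$ be a $\ZZ$-basis of $\fr a$. Since $d_k\OO_K\subseteq\OO_k\OO_{K_0}$, we can write $\xi=ue_1+ve_2$ with $u,v\in d_k^{-1}\OO_k$. The elements $u$ and $v$ are coprime away from $d_k$, because $\fr P_p^3\bar{\fr P}_{p'}^3$ is not divisible by any prime of $k$. We have $\varepsilon a^3=q(u,v)$ for the integral quadratic form
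\[
q(X_1,X_2)=N_{K_0/\QQ}(X_1e_1+X_2e_2)/N\fr a.
\]
By \eqref{E:parity}, $u$ and $v$ are linearly independent over $\QQ$. Let $\gamma$ be a primitive element on the line $\QQ(u\wedge v)$. The pair $(a,\gamma)$ is then admissible, and $\hs a\ll P^{2/3}$.

To bound $\gamma$, let $\xi_i=u_ie_1+v_ie_2$ and $\bar\xi_i=u_i\bar e_1+v_i\bar e_2$ be the six conjugates of $\xi$. By \eqref{E:xi},
\[
(u_iv_j-u_jv_i)(e_1\bar e_2-\bar e_1e_2)=\xi_i\bar\xi_j-\bar\xi_i\xi_j\ll P^2N\fr a.
\]
Since $|e_1\bar e_2-\bar e_1e_2|\asymp M^{1/2}N\fr a$, we obtain $\hs\gamma\ll\hs{u\wedge v}\ll P^2M^{-1/2}$.

We claim that $(\varepsilon,a,\gamma)$ determines $p$, $p'$, $m$ and the class of $\xi$, up to $O(1)$ choices. First, $|Na|=pp'$. Next, fix a $\QQ$-basis $u',v'$ of the plane orthogonal to $\gamma$, and write $\xi=u'e_1'+v'e_2'$ with $e_1',e_2'\in K_0$. As $v'/u'$ has degree $3$, the elements $u'^2,u'v',v'^2$ form a basis of $k$. So $\varepsilon a^3$ determines the form $N_{K_0/\QQ}(X_1e'_1+X_2e'_2)$ up to a scalar, and hence determines $e'_1/e'_2$ up to conjugation. This ratio generates $K_0$, which proves the claim.

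We can now apply Lemma~\ref{L:admissible} with $A\asymp M^{13/45}$ and $\Gamma\asymp M^{11/30}$. It gives
\[
\sum_m\sum_{p\neq p'}v_m(p,p')\lesssim M^{26/30}+M^{32/30}+M^{33/30}\ll M^{11/10}.
\]
We finish with three known facts about quadratic fields. Siegel's theorem gives $\vol\ca H\gg_\epsilon M^{1/2-\epsilon}/h_3(K_0)$. Davenport and Heilbronn \cite{DH} proved that $\sum_{|m|\sim M}h_3(K_0)\ll M$. Ellenberg and Venkatesh \cite{EV} proved that $h_3(K_0)\lesssim M^{1/3}$. Sum \eqref{E:CS} over $m$, using the average bound when $p=p'$ and the pointwise bound when $p\neq p'$. We obtain
\[
\sum_mh_3(K_m)\lesssim\frac M{P^2}\big(MP+M^{1/3}M^{11/10}\big)\ll M^{47/30}.
\]
This proves (ii).\qed

\end{document}
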